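\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\intrd}{\int_{\rr^3}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cA}{\mathcal{A}}

\begin{document}

\title[Exponential moments without cutoff]
{A short proof of the creation and propagation of exponential moments
for hard potentials without cutoff}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Fournier's theorem on the homogeneous Boltzmann
equation for hard potentials without cutoff: an exponential moment of order
$\min\{2\gamma/(2-\nu),2\}$ appears instantly, and those of order at most $2$
persist. Both facts follow from a single differential inequality for a maximum of
normalized even moments. The constants are explicit.
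\end{abstract}

\maketitle

\section{Introduction and results}

\subsection{The Boltzmann equation}

The velocity distribution $f_t$ of a dilute, spatially homogeneous gas evolves
according to
\begin{equation}\label{be}
\partial_t f_t(v)=\intrd\dd v_*\int_{\mathbb{S}^2}\dd\omega\,
B(|v-v_*|,\cos\theta)\big[f_t(v')f_t(v'_*)-f_t(v)f_t(v_*)\big].
\end{equation}
Here $\theta$ is the angle between $v-v_*$ and $\omega$, and
$$
v'=\frac{v+v_*}2+\frac{|v-v_*|}2\,\omega,\qquad
v'_*=\frac{v+v_*}2-\frac{|v-v_*|}2\,\omega.
$$
Background can be found in Villani \cite{v}. We normalize the conserved
quantities so that the mass and the energy equal $1$ and the momentum vanishes.

\subsection{Assumptions}

Throughout, $\gamma\in(0,1]$, $\nu\in(0,2)$ and $\kappa_1,\kappa_2\in(0,\infty)$
are fixed, and for some measurable function $\beta$ and all $\theta\in(0,\pi]$,
\begin{equation}\label{H}
B(|v-v_*|,\cos\theta)\sin\theta=|v-v_*|^\gamma\beta(\theta),\qquad
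\kappa_1\theta^{-\nu-1}\le\beta(\theta)\le\kappa_2\theta^{-\nu-1}.
\end{equation}
These are the assumptions $(H_1(\gamma))$ and $(H_2(\nu))$ of \cite{f}.

\subsection{Weak solutions}

Given $v,v_*$, choose $e_1,e_2$ of length $|v-v_*|$, orthogonal to each other and
to $v-v_*$. With $c=\cos(\theta/2)$, $s=\sin(\theta/2)$ and
$\Gamma=e_1\cos\varphi+e_2\sin\varphi$, the collision reads
\begin{equation}\label{rep}
v'=v-s^2(v-v_*)+cs\,\Gamma,\qquad v'_*=v_*+s^2(v-v_*)-cs\,\Gamma.
\end{equation}
For $\Phi\in C^2(\rr^3)$, let
$$
\cA\Phi(v,v_*)=\int_0^\pi\Big(\int_0^{2\pi}
[\Phi(v')+\Phi(v'_*)-\Phi(v)-\Phi(v_*)]\,\dd\varphi\Big)\beta(\theta)\,\dd\theta.
$$

\begin{defi}
A weak solution to \eqref{be} is a weakly continuous family $(f_t)_{t\ge0}$ of
probability measures on $\rr^3$, with $\intrd v f_t(\dd v)=0$ and
$\intrd|v|^2f_t(\dd v)=1$ for all $t\ge0$, such that for all $\Phi\in C^2_b(\rr^3)$
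and all $t>0$,
\begin{equation}\label{weak}
\frac{\dd}{\dd t}\intrd\Phi(v)f_t(\dd v)
=\intrd\intrd\cA\Phi(v,v_*)\,|v-v_*|^\gamma f_t(\dd v_*)f_t(\dd v),
\end{equation}
the right-hand side being a Lebesgue integral with respect to $f_t\otimes f_t$.
\end{defi}

This is the notion used in \cite{f}, except that we do not ask for \eqref{weak} at
$t=0$. We write $m_p(t)=\intrd|v|^pf_t(\dd v)$. The following qualitative facts
allow us to compute with moments.

\begin{lem}\label{fin}
For any weak solution and any integer $n\ge2$,

(i) $m_{2n}$ is finite and locally Lipschitz on $(0,\infty)$, and \eqref{weak} holds
with $\Phi(v)=|v|^{2n}$ for a.e.\ $t>0$;

(ii) $\limsup_{t\to0}m_{2n}(t)\le m_{2n}(0)$.
\end{lem}

Such facts are treated as known in \cite{f}, with a reference to Lu-Mouhot
\cite{lm}, who construct solutions having all moments at positive times. Since the
theorem below concerns every weak solution, we prove Lemma \ref{fin} in
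Section \ref{sfin}.

\subsection{Main result}

We prove the following form of \cite[Theorem 2]{f}.

\begin{thm}\label{mr}
Assume \eqref{H} and let $(f_t)_{t\ge0}$ be any weak solution to \eqref{be}.

(i) Let $\rho=\min\{2\gamma/(2-\nu),2\}$, $\lambda=\gamma\kappa_1/10$,
$T=1/(4\lambda)$ and $\sigma=\lambda^{\rho/\gamma}/6$. Then
$$
\sup_{t\ge0}\intrd\exp\big[\sigma\min\{t,T\}^{\rho/\gamma}|v|^\rho\big]f_t(\dd v)\le2.
$$

(ii) For all $A>0$, $\sigma_0>0$ and $\rho\in(0,2]$, there is $\sigma>0$, depending
only on $\gamma,\rho,\sigma_0,A$, such that
$$
\intrd\exp[\sigma_0|v|^\rho]f_0(\dd v)\le A\quad\Longrightarrow\quad
\sup_{t\ge0}\intrd\exp[\sigma|v|^\rho]f_t(\dd v)\le2.
$$
\end{thm}

In \cite{f}, the bounds are $4$ and $6$, and the constants may depend on all of
$\gamma,\nu,\kappa_1,\kappa_2$. Here $\kappa_2$ plays no quantitative role, and the
constant in (ii) does not depend on $\beta$ at all.

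\subsection{References}

Moment estimates for hard potentials rest on inequalities going back to Povzner
\cite{p}. With cutoff, the appearance of polynomial moments is due to Desvillettes
\cite{d} and Wennberg \cite{w}. Bobylev \cite{b} propagated Gaussian moments by
applying a maximum principle, inductively, to suitably normalized moments. This
method was developed by Bobylev-Gamba-Panferov \cite{bgp}. It was used to create
exponential moments by Mouhot \cite{m} and, without cutoff, by Lu-Mouhot \cite{lm},
who reached the order $\gamma$.

Alonso-Ca\~nizo-Gamba-Mouhot \cite{acgm} replaced the induction, in the cutoff
case, by a differential inequality for partial sums of a series of moments.
Taskovi\'c-Alonso-Gamba-Pavlovi\'c \cite{tagp} carried this over to singular
kernels, and He-Ji \cite{hj} used related series for moderately soft potentials.
Fournier \cite{f} obtained the orders in Theorem \ref{mr} by combining the series
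method with a sharp Povzner inequality. We know of no other proof of his theorem.

Several of our ingredients are taken from \cite{f}: the restriction to even integer
moments, the integral $a_n$ below with its growth $n^{\nu/2}$, the squared binomial
coefficients in the azimuthal average, and the comparison of moments by
log-convexity. Our use of a maximum principle is a return to the idea of \cite{b}.
The truncation in Section \ref{sfin}, by convex functions of the energy that are
affine at infinity, follows Mischler-Wennberg \cite{mw}.

The simplification comes from two observations. First, one may use a much cruder
Povzner inequality than that of \cite{f}, in which the gain and the loss carry the
\emph{same} factor $a_n$. It follows from Parseval's identity, and the Beta
integrals and Gamma function asymptotics of \cite{f} are not needed. Second, we
compare $m_{2n}$ with $(Rn^\alpha)^{n-1}$. Because of the exponent $n-1$, which
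matches $m_2=1$, the quadratic gain term is smaller than the loss by a factor of
order $1/R$, for every $n\ge2$. Hence low moments need no separate quantitative
estimate, and one monotonicity statement replaces the two bootstrap arguments on
truncated series.

\subsection{Plan}

Section \ref{spov} contains the Povzner inequality and Section \ref{smom} the
monotonicity statement. Theorem \ref{mr} is deduced in Section \ref{sexp}.
Section \ref{sfin}, devoted to Lemma \ref{fin}, uses nothing from
Sections \ref{spov}--\ref{sexp} except formula \eqref{en}.

\subsection{Notation}

A weak solution is fixed from now on. We set $x=|v|^2$ and $y=|v_*|^2$, and
$\langle\cdot\rangle$ denotes the average over $\varphi\in[0,2\pi)$. We often omit
the time variable. Note that $\theta/\pi\le s\le\theta/2$.

\section{A Povzner lemma with a common factor}\label{spov}

We first compute the energies after a collision. Expanding \eqref{rep} gives
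$|v'|^2=x+s^2(y-x)+2cs\,v\cdot\Gamma$. As $\Gamma$ describes the circle of radius
$|v-v_*|$ in the plane $(v-v_*)^\perp$, we have
$v\cdot\Gamma=w\cos(\varphi-\varphi_0)$ for some $\varphi_0$, where
$w=|v\times(v-v_*)|=|v\times v_*|\le\sqrt{xy}$. Since $|v'|^2+|v'_*|^2=x+y$, we
obtain the classical formulas
\begin{equation}\label{en}
|v'|^2=c^2x+s^2y+\xi,\qquad|v'_*|^2=s^2x+c^2y-\xi,\qquad
\xi=2csw\cos(\varphi-\varphi_0).
\end{equation}

\begin{lem}\label{pov}
Let $n\ge2$ be an integer, $\Phi(v)=|v|^{2n}$ and
$a_n=2\pi\int_0^\pi(1-c^{2n}-s^{2n})\beta(\theta)\,\dd\theta$. Then
$\kappa_1n^{\nu/2}/5\le a_n<\infty$ and
$$
\cA\Phi(v,v_*)\le a_n\Big[-x^n-y^n+2\sum_{k=1}^{n-1}\binom nkx^ky^{n-k}\Big].
$$
\end{lem}

\begin{proof}
For $a\ge0$, the average $\langle(a+b\cos\varphi)^n\rangle$ is a polynomial in $b^2$
with nonnegative coefficients. We may thus replace $w$ by $\sqrt{xy}$ to get an
upper bound, and Parseval's identity gives
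$$
\langle|v'|^{2n}\rangle
\le\Big\langle\big|(c\sqrt x+s\sqrt y\,e^{i\varphi})^n\big|^2\Big\rangle
=\sum_{k=0}^np_k\binom nkx^ky^{n-k},\qquad p_k=\binom nkc^{2k}s^{2(n-k)}.
$$
The same bound holds for $v'_*$, with $p_{n-k}$ in place of $p_k$. The $p_k$ sum
to $1$, so $\delta:=1-c^{2n}-s^{2n}=1-p_n-p_0$ is at least $p_k$ for
$1\le k\le n-1$. Therefore
$$
\langle|v'|^{2n}+|v'_*|^{2n}\rangle-x^n-y^n
\le\delta\Big[-x^n-y^n+2\sum_{k=1}^{n-1}\binom nkx^ky^{n-k}\Big],
$$
which we integrate against $2\pi\beta(\theta)\dd\theta$.

We have $a_n<\infty$ because $\delta\le ns^2$. For $\theta\le n^{-1/2}$, we have
$c^{2n-2}\ge1-ns^2\ge3/4$, so that $\delta\ge p_{n-1}\ge3n\theta^2/(4\pi^2)$. Hence
\[
a_n\ge\frac{3\kappa_1n}{2\pi}\int_0^{n^{-1/2}}\theta^{1-\nu}\dd\theta
=\frac{3\kappa_1n^{\nu/2}}{2\pi(2-\nu)}\ge\frac{\kappa_1n^{\nu/2}}5.\qedhere
\]
\end{proof}

\section{Even integer moments}\label{smom}

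Integrating the Povzner inequality leads to the following estimate.

\begin{lem}\label{ode}
For $n\ge2$ and $t>0$, put $q_n=m_{2n+\gamma}/m_{2n}$ and
$S_n=\sum_{k=1}^{n-1}\binom nkm_{2k}m_{2(n-k)}$. Then
$q_n\ge m_{2n}^{\gamma/(2n-2)}$ and, for a.e.\ $t>0$,
$$
m_{2n}'\le a_n\big[-2(q_n-1)m_{2n}+4q_nS_n\big].
$$
\end{lem}

\begin{proof}
By H\"older's inequality, $p\mapsto\log m_p$ is convex. Comparing its slopes and
using $m_2=1$, we get $q_n^{1/\gamma}\ge m_{2n}^{1/(2n-2)}$, and
$m_{2k+\gamma}\le q_nm_{2k}$ for $1\le k\le n$. Moreover $m_\gamma\le1$. Since
$|v|^\gamma-|v_*|^\gamma\le|v-v_*|^\gamma\le|v|^\gamma+|v_*|^\gamma$, it follows that
\begin{align*}
\iint x^n|v-v_*|^\gamma f_t(\dd v_*)f_t(\dd v)&\ge(q_n-1)m_{2n},\\
\iint x^ky^{n-k}|v-v_*|^\gamma f_t(\dd v_*)f_t(\dd v)&\le2q_nm_{2k}m_{2(n-k)}
\qquad(1\le k\le n-1).
\end{align*}
The first bound also holds with $y^n$ in place of $x^n$. We conclude by
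Lemmas \ref{fin}-(i) and \ref{pov}.
\end{proof}

To bound $S_n$ we use a classical identity of Abel type: for $n\ge2$,
\begin{equation}\label{abel}
\sum_{k=1}^{n-1}\binom nkk^{k-1}(n-k)^{n-k-1}=2(n-1)n^{n-2}.
\end{equation}
Indeed, there are $k^{k-2}$ trees on $k$ labelled vertices (Cayley's formula, see
\cite{az}). So the right side counts the trees on $\{1,\dots,n\}$ with one marked
oriented edge. Deleting that edge leaves an ordered pair of rooted trees, and the
left side counts such pairs.

Here is the key statement. Set $R_*=16^{1/\gamma}$ and recall that
$\lambda=\gamma\kappa_1/10$.

\begin{prop}\label{key}
For $\alpha\ge1$ and $t\ge0$, let $R_\alpha(t)\in[R_*,\infty]$ be the smallest
$R\ge R_*$ such that
$$
m_{2n}(t)\le(Rn^\alpha)^{n-1}\quad\text{for all integers }n\ge1.
$$

(i) The function $R_\alpha$ is nonincreasing on $[0,\infty)$.

(ii) If $\alpha\gamma\ge2-\nu$, then
$R_\alpha(t)\le\max\{R_*,(\lambda t)^{-2/\gamma}\}$ for all $t>0$.
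\end{prop}

\begin{proof}
Let $u_n=n^{-\alpha}m_{2n}^{1/(n-1)}$ and $R=\max\{R_*,u_2,\dots,u_N\}$. Since $R$
increases to $R_\alpha$ as $N\to\infty$, it suffices to prove both claims for $R$,
with $N$ fixed. By Lemma \ref{fin} and since $m_{2n}\ge1$, the functions $u_n$ and
$R$ are locally Lipschitz on $(0,\infty)$, and $\limsup_{t\to0}R(t)\le R(0)$.

Consider a time $t>0$ at which they are all differentiable and Lemma \ref{ode}
applies. If $R(t)=R_*$, then $R$ is minimal at $t$ and $R'(t)=0$. Otherwise
$R(t)=u_n(t)$ for some $n$, and $R'(t)=u_n'(t)$ because $R-u_n$ is minimal at $t$.
At this time, $m_{2n}=(Rn^\alpha)^{n-1}$, while for $1\le k\le n-1$,
$$
m_{2k}\le(Rk^\alpha)^{k-1}\le(Rn^{\alpha-1})^{k-1}k^{k-1}.
$$
By \eqref{abel} and Lemma \ref{ode}, since $R\ge16^{1/\gamma}\ge16$,
$$
S_n\le2(Rn^{\alpha-1})^{n-2}n^{n-1}\le\frac2Rm_{2n}\le\frac{m_{2n}}8
\qquad\text{and}\qquad q_n\ge(Rn^\alpha)^{\gamma/2}\ge4.
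$$
Lemma \ref{ode} thus gives
$m_{2n}'\le a_n(2-3q_n/2)m_{2n}\le-a_nq_nm_{2n}$, whence
$$
\frac{R'}R=\frac{m_{2n}'}{(n-1)m_{2n}}\le-\frac{a_nq_n}n
\le-\frac{\kappa_1}5\,n^{(\alpha\gamma+\nu-2)/2}R^{\gamma/2}.
$$
In all cases $R'\le0$ a.e., which proves (i).

If $\alpha\gamma\ge2-\nu$, we have also shown that $(R^{-\gamma/2})'\ge\lambda$
a.e.\ on $\{R>R_*\}$. When $R(t)>R_*$, this set contains $(0,t]$ by monotonicity, so
that $R(t)^{-\gamma/2}\ge\lambda t$. This proves (ii).
\end{proof}

\section{Creation and propagation of exponential moments}\label{sexp}

It remains to translate Proposition \ref{key} into exponential moments.

\begin{proof}[Proof of Theorem \ref{mr}]
In both parts we take $\alpha=2/\rho\ge1$. If $R_\alpha(t)\le R<\infty$, then
Jensen's inequality and the bound $n^n\le e^nn!$ give
$m_{\rho n}(t)\le m_{2n}(t)^{1/\alpha}\le(eR^{\rho/2})^nn!$ for all $n\ge1$. Thus
\begin{equation}\label{conv}
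\intrd\exp\Big[\frac{|v|^\rho}{6R^{\rho/2}}\Big]f_t(\dd v)
\le\sum_{n\ge0}\Big(\frac e6\Big)^n\le2.
\end{equation}

For (i), we have $\alpha=\max\{1,(2-\nu)/\gamma\}$ and
$R_*=(\lambda T)^{-2/\gamma}$. By Proposition \ref{key}-(ii), for $t>0$, we may use
\eqref{conv} with $R=(\lambda\min\{t,T\})^{-2/\gamma}$. The case $t=0$ is trivial.

For (ii), the hypothesis forces $A\ge1$. Put $b=1+\alpha/\sigma_0$ and apply
$z^p\le p^pe^z$ with $z=\sigma_0|v|^\rho$ and $p=\alpha n$. For $n\ge2$, using
$n\le2(n-1)$ and $n\le2^{n-1}$, we find
$$
m_{2n}(0)\le A(bn)^{\alpha n}\le\big(A(2b^2)^\alpha n^\alpha\big)^{n-1}.
$$
By Proposition \ref{key}-(i), \eqref{conv} therefore holds for all $t\ge0$ with
$R=\max\{R_*,A(2b^2)^\alpha\}$, and we take $\sigma=1/(6R^{\rho/2})$.
\end{proof}

\section{Finiteness of polynomial moments}\label{sfin}

We finally justify the manipulation of moments, for an arbitrary weak solution.

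\begin{proof}[Proof of Lemma \ref{fin}]
Fix an integer $n\ge2$. The constants $C,\eta>0$ may change from line to line and
depend only on $n,\gamma,\nu,\kappa_1,\kappa_2$. For $L\ge1$, define $h$ on
$[0,\infty)$ by
$$
h(0)=h'(0)=0,\qquad h''(z)=n(n-1)z^{n-2}\min\{1,(2-z/L)_+\}.
$$
Then $h$ is convex, equals $z^n$ on $[0,L]$, increases to $z^n$ as $L\to\infty$, and
$$
h''(z)\le C\min\{z,L\}^{n-2},\qquad h'(z)\le C\min\{z,L\}^{n-1}.
$$
As $h$ is affine on $[2L,\infty)$, the function $\Phi_L(v)=h(|v|^2)$ differs from an
element of $C^2_b$ by a multiple of $|v|^2$. Since the energy is conserved,
$Y_L(t)=\intrd\Phi_L(v)f_t(\dd v)$ is continuous on $[0,\infty)$ and \eqref{weak}
holds for $\Phi_L$.

\smallskip
{\it Step 1.} Let $y\le x$ with $x>0$, and set $X=\min\{x,L\}$ and
$\theta_0=\sqrt{X/x}\le1$. We show that
\begin{equation}\label{tr}
\cA\Phi_L(v,v_*)\le\theta_0^{-\nu}X^{n-1}\big(Cy-\eta X\mathbf 1_{\{y\le X/4\}}\big).
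\end{equation}
Let $\Delta=\langle h(|v'|^2)+h(|v'_*|^2)\rangle-h(x)-h(y)$ and $d=s^2(x-y)$. By
\eqref{en}, $|v'|^2=x-d+\xi$ and $|v'_*|^2=y+d-\xi$, with $\langle\xi\rangle=0$ and
$\langle\xi^2\rangle\le\theta^2xy$. Taylor's formula on $[0,2x]$ gives
\begin{equation}\label{tay}
0\le\Delta+G\le C\theta^2xyX^{n-2},
\end{equation}
where
$$
G=h(x)+h(y)-h(x-d)-h(y+d)=\int_0^d[h'(x-u)-h'(y+u)]\,\dd u
$$
is nonnegative by convexity. If $\theta\le\theta_0$ and $y\le X/4$, then
$\eta\theta^2x\le d\le X/4$, so that
$$
G\ge d\,[h'(3X/4)-h'(X/2)]\ge\eta\theta^2xX^{n-1}.
$$
For $\theta>\theta_0$, we use instead that $h$ is superadditive, which yields
$$
\Delta\le h(x+y)-h(x)\le CyX^{n-1}.
$$
Now \eqref{tr} follows, because by \eqref{H},
$$
\eta X\theta_0^{-\nu}\le x\int_0^{\theta_0}\theta^2\beta(\theta)\,\dd\theta
\le CX\theta_0^{-\nu}\qquad\text{and}\qquad
\int_{\theta_0}^\pi\beta(\theta)\,\dd\theta\le C\theta_0^{-\nu}.
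$$

\smallskip
{\it Step 2.} By \eqref{en}, $\cA\Phi_L$ is symmetric. The right side of
\eqref{weak} is thus twice the integral over $\{y<x\}$ plus the integral over
$\{y=x\}$. There $|v-v_*|^\gamma\le2x^{\gamma/2}$, and
$|v-v_*|^\gamma\ge x^{\gamma/2}/2$ if $y\le X/4$. We use \eqref{tr} and integrate in
$v_*$ first. Since $m_2=1$, and $Xf_t(\{v_*:y\le X/4\})\ge X-4$ by Markov's
inequality, we get
$$
Y_L'(t)\le\int_{\{x>0\}}\theta_0^{-\nu}x^{\gamma/2}X^{n-1}(C-\eta X)f_t(\dd v).
$$
With these values of $C$ and $\eta$, let $K=\max\{1,2C/\eta\}$ and take $L\ge K$.
For $x\le K$, we have $\theta_0=1$ and the integrand is bounded independently of
$L$. It is negative for $x\ge K$, and at most $-\eta L^{n+\gamma/2}/2$ for $x\ge L$.
Hence, with new constants,
$Y_L'(t)\le C-\eta L^{n+\gamma/2}f_t(\{|v|^2\ge L\})$ for all $t>0$. In particular
$Y_L(t)-Ct$ is nonincreasing, and for $0\le t_0\le t_1$,
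\begin{equation}\label{int}
Y_L(t_1)+\eta L^{n+\gamma/2}\int_{t_0}^{t_1}f_t(\{|v|^2\ge L\})\,\dd t
\le Y_L(t_0)+C(t_1-t_0).
\end{equation}
Letting $L\to\infty$, we obtain
\begin{equation}\label{pro}
m_{2n}(t_1)\le m_{2n}(t_0)+C(t_1-t_0),
\end{equation}
which proves (ii).

\smallskip
{\it Step 3.} Suppose that $m_{2p}(t_0)<\infty$ for some real $p\ge1$ and some
$t_0\ge0$, and use \eqref{int} with an integer $n>p$. Since
$h(z)\le Cz\min\{z,L\}^{n-1}\le CL^{n-p}z^p$, we find
$$
\int_{t_0}^{t_0+1}f_t(\{|v|^2\ge L\})\,\dd t=O(L^{-p-\gamma/2})
\quad\text{as }L\to\infty.
$$
Multiplying by $L^{p+\gamma/4-1}$ and integrating in $L$ shows that
$m_{2p+\gamma/2}(t)<\infty$ for a.e.\ $t\in(t_0,t_0+1)$. Iterating from $p=1$ and
$t_0=0$, we see that each moment is finite at some arbitrarily small times. By
\eqref{pro}, all moments are locally bounded on $(0,\infty)$.

Finally, \eqref{tay} and the bound $0\le G\le d\,h'(x)$ give
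$|\cA\Phi_L|\le C(x+y)^n$, uniformly in $L$. So the functions $Y_L$ are Lipschitz on
compact subsets of $(0,\infty)$, uniformly in $L$. Moreover
$\cA\Phi_L(v,v_*)=\cA\Phi(v,v_*)$, with $\Phi(v)=|v|^{2n}$, as soon as $L\ge x+y$.
Point (i) follows by dominated convergence in the time-integrated form of
\eqref{weak}.
\end{proof}

\end{document}
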